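# A short proof of the asymptotic Improved New Intersection Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoutens proved the Improved New Intersection Theorem in mixed characteristic when the residue characteristic or the ramification index is large. We prove his theorem in three short lemmas. The key is to replace the hypotheses on homology by one chain map from a Koszul complex whose exponent does not depend on the ring. Such a map is a solution of a fixed system of polynomial equations. It can therefore be moved to prime characteristic, where one application of Frobenius finishes the proof. No big Cohen–Macaulay modules, perfectoid rings or known cases of the homological conjectures are used.

## 1. Introduction

Local rings are commutative and Noetherian. A *finite free complex* is a complex
$$F:\quad 0\to F_s\xrightarrow{\partial}\cdots\xrightarrow{\partial}F_0\to 0$$
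of finitely generated free modules. Call a local ring $(R,\mathfrak m)$ of mixed characteristic $(0,p)$ **$\kappa$-large** if $p\ge\kappa$ or $p\in\mathfrak m^\kappa$. The second condition says that the ramification index is at least $\kappa$.

**Theorem A** (Schoutens [S08, Introduction and §13]). *For all positive integers $m,r,l$ there is an integer $\kappa$ with the following property. Let $(R,\mathfrak m)$ be a $\kappa$-large local ring of embedding dimension at most $m$, and let $F$ be a finite free complex whose modules have rank at most $r$. Suppose that $H_i(F)$ has length at most $l$ for all $i>0$, and that some $\mu\in H_0(F)\setminus\mathfrak mH_0(F)$ generates a submodule of length at most $l$. Then $s\ge\dim R$.*

### Known proofs

The equal characteristic theorem is due to Evans and Griffith [EG]; see also Hochster [H83]. Schoutens [S07] gave a first asymptotic version in mixed characteristic, with bounds depending on the degrees of defining equations. I know of two routes to Theorem A.

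1. The proof in [S08] develops a dimension theory and a form of Noether normalization for non-Noetherian rings. It then proves an intersection theorem for such rings and applies it to an ultraproduct. It relies on big Cohen–Macaulay algebras in equal characteristic (see [HH]) and on the Buchsbaum–Eisenbud acyclicity criterion.

2. By André's work [An], the conclusion holds with no largeness assumption. One can combine Bhatt's shorter proof of the direct summand theorem [Bh] with [H83]. Alternatively, one can construct big Cohen–Macaulay algebras [An, HM] and argue as in [AIN] or [IMSW]. These arguments prove more than Theorem A, but all rest on perfectoid theory.

### What is new

The contribution is the proof. Its new step is to turn the hypotheses of Theorem A into *one finite system of equations over $\mathbb Z$*, by mapping a Koszul complex with the uniform exponent $ml$ into $F$. After this step, homology and ideals of minors need not be tracked from one ring to another. This removes the non-Noetherian dimension theory and normalization, the acyclicity criterion and the big Cohen–Macaulay algebras. As in [S08], the bound $\kappa$ is not effective.

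Some such step is needed, because the original hypotheses do not survive passage to the limit. Let $p_w$ be the $w$-th prime. The two-term complexes over $\mathbb Z_{p_w}$ with differential $\operatorname{diag}(p_w,p_w^w)$ satisfy the hypotheses with $l=1$. Over the completed ultraproduct the second entry becomes zero, and $H_1$ has infinite length.

The techniques have classical sources.

- Lemma 1 is a uniform version of the lifting by which Hochster [H83] deduces the intersection theorem from the canonical element property.
- Lemma 2 is a form of his canonical element theorem in characteristic $p$. Proving it by Frobenius is a classical idea.
- Lemma 3 combines Schoutens' completed ultraproduct with the reduction to characteristic $p$ of Peskine–Szpiro [PS] and Hochster [H78].

All three are proved in full below.

### Results used

Besides elementary commutative and homological algebra, we use four general theorems. The first three can be found in [BH, §3.2, §3.5 and Appendix].

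- **Matlis.** An injective module over a Noetherian ring $B$ is a direct sum of injective hulls $E(B/P)$ with $P$ prime.
- **Grothendieck.** If $N\neq0$ is a finitely generated module of dimension $n$ over a local ring $(B,\mathfrak n)$, then $H^n_{\mathfrak n}(N)\ne0$ and $H^i_{\mathfrak n}(N)=0$ for $i>n$.
- **Cohen.** A complete local ring that contains a field is a module-finite extension of a power series ring $k[[x]]$, where $k$ is a coefficient field and $x$ is any system of parameters.
- **Artin** [Ar, Theorem 1.10]. Let $k$ be a field and $x=(x_1,\dots,x_n)$. A finite system of polynomial equations over $k[x]$ that has a solution in $k[[x]]$ has one in the henselization of $k[x]_{(x)}$.

## 2. Proof of Theorem A

For a tuple $y=(y_1,\dots,y_m)$ in a ring $B$, let $K(y^t)$ be the Koszul complex on $y_1^t,\dots,y_m^t$. It has a basis $u_I$ indexed by the subsets $I\subseteq\{1,\dots,m\}$, with $u_\emptyset=1$.

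**Definition.** A *Koszul datum of exponent $t\ge1$* over $B$ consists of a tuple $y\in B^m$, a finite free complex $F$, a chain map $\alpha\colon K(y^t)\to F$ and a linear form $\varepsilon\colon F_0\to B$ such that
$$\varepsilon(\alpha(1))=1,\qquad \varepsilon(\partial F_1)\subseteq(y).$$

Fix $m,t,s$ and the ranks of the $F_i$. The conditions are then the matrix equations
$$\partial\partial=0,\qquad \partial\alpha=\alpha\partial,\qquad \varepsilon\alpha(1)=1,\qquad \varepsilon\partial_1=\sum_i y_ic_i, \tag{$*$}$$
where the $c_i$ are auxiliary linear forms on $F_1$. This is a finite system of polynomial equations over $\mathbb Z$ in the $y_i$ and the matrix entries. In particular, every ring homomorphism takes Koszul data to Koszul data.

### From homology to equations

**Lemma 1.** *Let $(R,\mathfrak m)$ be a local ring with $\mathfrak m=(y_1,\dots,y_m)$, and let $F$ be a finite free complex. Suppose that $\mathfrak m^l$ kills $H_i(F)$ for all $i>0$ and kills some $\mu\in H_0(F)\setminus\mathfrak mH_0(F)$. Then $y$ and $F$ are part of a Koszul datum of exponent $ml$.*

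*Proof.* Let $e\in F_0$ represent $\mu$. Choose a linear map $H_0(F)\to R/\mathfrak m$ sending $\mu$ to $1$, and lift it to $\varepsilon\colon F_0\to R$. Then $\varepsilon(\partial F_1)\subseteq\mathfrak m$. After scaling by a unit, $\varepsilon(e)=1$.

By induction on $j$, we construct a chain map $\alpha\colon K(y^{jl})_{\le j}\to F$ with $\alpha(1)=e$. The case $j=m$ is the lemma. For $j=1$, send $u_{\{i\}}$ to an element of $F_1$ with boundary $y_i^le$.

Suppose $\alpha$ is given for some $j\ge1$. Put $y_I=\prod_{i\in I}y_i$ and consider the chain map
$$\tau\colon K(y^{(j+1)l})\to K(y^{jl}),\qquad u_I\mapsto y_I^l\,u_I.$$
If $|I|=j+1$, then $\alpha(\partial u_I)$ is a cycle in $F_j$. Since $y_I^l$ kills $H_j(F)$, there is $v_I\in F_{j+1}$ with
$$\partial v_I=y_I^l\,\alpha(\partial u_I)=\alpha\partial\tau(u_I)=\alpha\tau\partial(u_I).$$
Define the next map to be $\alpha\tau$ in degrees at most $j$, and $u_I\mapsto v_I$ in degree $j+1$. ∎

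### The equations in prime characteristic

**Lemma 2.** *Let $(B,\mathfrak n)$ be a local ring of prime characteristic $p$. Every Koszul datum over $B$ with $\sqrt{(y)}=\mathfrak n$ has $s\ge\dim B$.*

*Proof.* Put $n=\dim B$. Let $E$ be an injective resolution of $B$, and let $\Gamma\subseteq E$ be the subcomplex of elements killed by a power of $\mathfrak n$. Since $H^n(\Gamma)=H^n_{\mathfrak n}(B)\ne0$, there is a cocycle $\xi\in\Gamma^n$ that is not a coboundary in $\Gamma$.

Choose a power $q$ of $p$ with $y_i^q\xi=0$ for all $i$. Applying the ring homomorphism $b\mapsto b^q$ to our solution of $(*)$ gives another solution over $B$, with $y_i$ replaced by $y_i^q$. Keeping $E$ and $\xi$ fixed, we may therefore assume that $(y)\xi=0$. As $\varepsilon(\partial F_1)\subseteq(y)$, the map
$$\eta\colon F_0\to\Gamma^n,\qquad v\mapsto\varepsilon(v)\,\xi,$$
is then an $n$-cocycle of the total complex $\operatorname{Hom}(F,\Gamma)$.

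Suppose $s<n$. Then
$$H^n\operatorname{Hom}(F,E)=H^n\operatorname{Hom}(F,B)=0.$$
So $\eta$ is a coboundary in $\operatorname{Hom}(F,E)$. Hence $\eta\alpha$ is a coboundary in $\operatorname{Hom}(K,E)$, where $K=K(y^t)$.

Each term of $E/\Gamma$ is a direct sum of modules $E(B/P)$ with $P\ne\mathfrak n$. Some $y_i$ acts bijectively on each such module, so $\operatorname{Hom}(K,E(B/P))$ is exact. Since $K$ is a finite free complex, $\operatorname{Hom}(K,E/\Gamma)$ is exact too. Thus $\eta\alpha$ is already a coboundary in $\operatorname{Hom}(K,\Gamma)$.

Restricting to the subcomplex $K_0=B$ of $K$ shows that $\eta\alpha(1)=\xi$ is a coboundary in $\Gamma$. This is a contradiction. ∎

### Moving equations to prime characteristic

**Lemma 3.** *Let $d\geq 0$, and let $\Sigma$ be a finite system of polynomial equations over $\mathbb Z$ in unknowns $Y_1,\dots,Y_m$ and further unknowns $Z$. Suppose that, for every $w\ge1$, it has a solution $(y_w,z_w)$ in a $w$-large local ring $(R_w,\mathfrak m_w)$ with $(y_w)=\mathfrak m_w$ and $\dim R_w\ge d$.*

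*Then $\Sigma$ has a solution $(y,z)$ in a local ring $(B,\mathfrak n)$ of prime characteristic with $\sqrt{(y)}=\mathfrak n$ and $\dim B\ge d$.*

*Proof.* **Step 1: a ring containing a field.** Fix a nonprincipal ultrafilter on the indices $w$. "Almost all" will mean all in some member of the ultrafilter. Let $R_*$ be $\prod_wR_w$ modulo the sequences that vanish for almost all $w$. A finite set of polynomial equations holds in $R_*$ exactly when it holds in almost all components. So the given solutions define a solution $(y,z)$ in $R_*$.

The ideal $M=(y)$ is maximal, since $R_*/M$ is the ultraproduct of the residue fields. Put $S=\varprojlim R_*/M^j$. As for any completion at a finitely generated maximal ideal, $S$ is a complete Noetherian local ring with maximal ideal $MS$, and $S/M^jS=R_*/M^j$. Indeed, the graded ring of $S$ for the limit filtration is a quotient of $(R_*/M)[Y_1,\dots,Y_m]$. By successive approximation, finitely many elements of an ideal generate it if their initial forms generate its initial ideal. This shows that all ideals are finitely generated, and that the kernel of $S\to R_*/M^j$ is $M^jS$.

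Put $n=\dim S$. We claim that $n\ge d$. Take a system of parameters of $S$ and $j\ge1$ such that the ideal it generates contains $M^jS$. Approximating the parameters modulo $M^{j+1}S$ gives $a_1,\dots,a_n\in M$ with
$$M^j\subseteq(a_1,\dots,a_n)+M^{j+1}.$$
This inclusion and the memberships $a_i\in M$ amount to finitely many equations, so they hold in almost all $R_w$. By Nakayama's lemma, $n$ elements then generate an $\mathfrak m_w$-primary ideal. Thus $n\ge\dim R_w\ge d$.

Suppose $S$ has residue characteristic $p>0$. Then almost all $R_w$ have residue characteristic $p$, and for those with $w>p$ largeness gives $p\in\mathfrak m_w^w$. Hence $p\in M^j$ for every $j$, so $p=0$ in $S$. In this case take $B=S$. Otherwise $S$ contains $\mathbb Q$.

**Step 2: the case $\mathbb Q\subseteq S$.** By Cohen's theorem, $S$ is module-finite over $A=k[[x]]$, where $x=(x_1,\dots,x_n)$ is a system of parameters. Choose module generators $b_1=1,b_2,\dots,b_h$. Write each of the following elements as an $A$-linear combination of the $b_i$:

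- the products $b_ib_j$;
- the entries of $y$ and $z$;
- the coefficients in chosen relations $x_i\in(y)$ and $y_i^N\in(x)$, for some $N$.

Let $A_0\subseteq A$ be the $\mathbb Z[x]$-algebra generated by the finitely many elements of $A$ that occur. Then $S_0=\sum_iA_0b_i$ is a module-finite extension ring of $A_0$. It contains the solution $(y,z)$, and $\sqrt{(x)}=\sqrt{(y)}$ in $S_0$.

Apply Artin's theorem to a finite presentation of $A_0$ over $\mathbb Z[x]$. This gives a $\mathbb Z[x]$-algebra map from $A_0$ to the henselization of $k[x]_{(x)}$. Its image lies in $\Lambda[[x]]$ for some finitely generated subring $\Lambda\subseteq k$. To see this, note that the images of the generators lie in one standard étale neighbourhood. They therefore have the form $u(x,\theta)/v(x,\theta)$, where $u,v$ are polynomials with $v(0,0)\ne0$, and $\theta\in(x)k[[x]]$ is a root of a polynomial $f(x,T)$ with $\frac{\partial f}{\partial T}(0,0)\ne0$. Generate $\Lambda$ by the coefficients of these polynomials and the inverses of these nonzero values. Solving for $\theta$ degree by degree stays within $\Lambda$.

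The quotient of $\Lambda$ by a maximal ideal is a finite field $\mathbb F$. We obtain a $\mathbb Z[x]$-algebra map $A_0\to\mathbb F[[x]]$. By lying over, $\operatorname{Spec}S_0\to\operatorname{Spec}A_0$ is surjective, and surjectivity is preserved by base change. Hence $S_0\otimes_{A_0}\mathbb F[[x]]$ has a prime lying over the zero ideal of $\mathbb F[[x]]$.

Let $B$ be the quotient by this prime. It is a module-finite extension domain of $\mathbb F[[x]]$. So it is local of dimension $n$, with maximal ideal $\sqrt{(x)}=\sqrt{(y)}$. The image of $(y,z)$ in $B$ solves $\Sigma$. ∎

### Conclusion

**Proposition 4.** *For all positive integers $m,r,t$ there is $\kappa$ with the following property. If a $\kappa$-large local ring $(R,\mathfrak m)$ has a Koszul datum of exponent $t$ with $(y_1,\dots,y_m)=\mathfrak m$ and all ranks at most $r$, then $s\ge\dim R$.*

*Proof.* Otherwise there is a $w$-large counterexample for every $w$. Each has $s<\dim R\le m$, so there are only finitely many possibilities for $s$ and the ranks. One of them occurs for arbitrarily large $w$. It then occurs for every $w$, because a $w$-large ring is $w'$-large for all $w'\le w$.

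Apply Lemma 3 to the corresponding system $(*)$, with $d=s+1$. The resulting Koszul datum contradicts Lemma 2. ∎

*Proof of Theorem A.* Choose $m$ generators of $\mathfrak m$. A module of length at most $l$ is killed by $\mathfrak m^l$, so Lemma 1 gives a Koszul datum of exponent $ml$. Apply Proposition 4. ∎

## 3. The two companion statements

In [S08, §13], Theorem A comes with two related assertions. They follow by the same method.

The *parameter degree* of a local ring is the least colength of an ideal generated by a system of parameters. For a finite free complex $F$, put $r_j=\sum_{i\ge j}(-1)^{i-j}\operatorname{rank}F_i$. Let $I_j$ be the ideal of $r_j\times r_j$ minors of $\partial_j$, taken to be the unit ideal if $r_j\le0$. Conditions on $R/I_j$ are regarded as satisfied when $I_j=R$.

**Theorem B.** *For all positive integers $m,r,l$ there is $\kappa$ such that the following hold over every $\kappa$-large local ring $(R,\mathfrak m)$ of dimension $d$ and embedding dimension at most $m$.*

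1. *Let $G$ be a free resolution of $R/\mathfrak m$ with ranks at most $r$ in degrees below $d$. Let $x$ be a system of parameters of colength at most $l$. Then every chain map $\gamma\colon K(x)\to G$ lifting $R/(x)\to R/\mathfrak m$ has $\gamma_d\ne0$.*

2. *Let $F$ be a finite free complex with ranks at most $r$, and let $\mu\in H_0(F)\setminus\mathfrak mH_0(F)$. Suppose that $\dim R/I_j\le d-j$ for $1\le j\le s$, and that these rings $R/I_j$ and $R/\operatorname{Ann}\mu$ have parameter degree at most $l$. Then $s\ge d-\dim R/\operatorname{Ann}\mu$.*

*Proof.* Write $\mathfrak m=(y_1,\dots,y_m)$.

(1) The case $d=0$ is clear. Suppose $d>0$ and $\gamma_d=0$, so that $\gamma$ lands in the subcomplex $G_{\le d-1}$. Write the $y_i^l$ as linear combinations of the $x_j$. The exterior powers of the coefficient matrix give a chain map $K(y^l)\to K(x)$. Compose it with $\gamma$, and let $\varepsilon$ be a suitably scaled lift of the augmentation of $G$. This is a Koszul datum of exponent $l$ with $s=d-1$, contrary to Proposition 4.

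(2) Suppose there are $w$-large counterexamples for all $w$. As before, we may fix $s$, $d$, the ranks and $c=\dim R/\operatorname{Ann}\mu$, with $c<d-s$. In each counterexample choose $e$ and $\varepsilon$ as in the first paragraph of the proof of Lemma 1. The bounds on parameter degrees give an ideal $J$ with $m$ generators, and elements $a_i,a_{j,i}\in(y)$, such that
$$Je\subseteq\partial F_1,\qquad y_i^l\in J+(a_1,\dots,a_c),\qquad y_i^l\in I_j+(a_{j,1},\dots,a_{j,d-j})$$
for all $i$ and $1\le j\le s$. Add the conditions $\partial\partial=0$, $\varepsilon(e)=1$ and $\varepsilon(\partial F_1)\subseteq(y)$. With unknown coefficients for all the memberships, we get a finite system of equations over $\mathbb Z$.

Lemma 3 gives a solution in a local ring $(B,\mathfrak n)$ of prime characteristic and dimension $n\ge d$, with $\sqrt{(y)}=\mathfrak n$. Choose $\Gamma$ and $\xi$ as in Lemma 2. After applying Frobenius to the solution, we may assume $(y)\xi=0$. Then $\eta=\varepsilon(\cdot)\xi$ is a cocycle, and evaluation at $e$ gives a map
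$$\mathrm{ev}\colon H:=H^n\operatorname{Hom}(F,\Gamma)\longrightarrow H^n_{\mathfrak n}(B),\qquad[\eta]\mapsto[\xi]\ne0.$$
Since $Je\subseteq\partial F_1$, this map vanishes on $JH$. We reach a contradiction by showing that $H=JH$.

The equations give $\dim B/J\le c<n-s$ and $\dim B/I_j\le n-j$. Put $C^j=H^j\operatorname{Hom}(F,B)$. Let $1\le j\le s$, and let $P$ be a prime not containing $I_jI_{j+1}$. Over the residue field at $P$, the ranks of $\partial_j$ and $\partial_{j+1}$ add up to at least $r_j+r_{j+1}=\operatorname{rank}F_j$. So the minimal complex homotopy equivalent to $F_P$ vanishes in degree $j$, and $C^j_P=0$. It follows that $\dim C^j\le n-j$. This also holds for $j=0$.

Consequently the spectral sequence
$$H^i_{\mathfrak n}(C^j)\Longrightarrow H^{i+j}\operatorname{Hom}(F,\Gamma)$$
vanishes for $i+j>n$. Thus $H$ has a finite filtration whose factors are quotients of the modules $N_j=H^{n-j}_{\mathfrak n}(C^j)$, for $0\le j\le s$. The functor $H^{n-j}_{\mathfrak n}$ is right exact on finitely generated modules of dimension at most $n-j$. Since $\dim B/J<n-j$, we get
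$$N_j/JN_j=H^{n-j}_{\mathfrak n}(C^j/JC^j)=0.$$
Hence $H=JH$. ∎
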